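# A short proof of Keener's expansion for a random walk stopped at a linear boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keener (2006) obtained a two-term expansion for the joint law of the overshoot, the remaining coordinates and the passage time of a random walk crossing a high level. His proof rests on a separate expansion theorem for multivariate renewal measures. We give a direct proof, under the same hypotheses, that uses no renewal theorem. A lower bound for the law suffices, so the renewal measure may be cut off smoothly in time. The cutoff replaces its singular Fourier transform by one that can be expanded with Taylor's formula. A short supplement removes the logarithm from Keener's error term.

## 1. Introduction

### The theorem

Let $(X_n,W_n)$ be a random walk in $\mathbb R\times\mathbb R^m$ started at $0$, with first step $(X,W)$ and $\nu=EX>0$. Assume Cramér's condition
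$$\limsup_{|(s,\xi)|\to\infty}\big|Ee^{i(sX+\xi\cdot W)}\big|<1. \tag{1}$$
Let $\tau=\tau_a=\inf\{n:X_n>a\}$, $T=\tau_0$ and $\mu=ET$. We treat the two assertions of Keener's theorem together.

* **Case I.** Put $d=m$ and $G=\mathbb R^m$.
* **Case II** (joint law with $\tau$). Replace $W_n$ by $(W_n,n)$, and put $d=m+1$ and $G=\mathbb R^m\times\mathbb Z$. Condition (1) still refers to the original walk.

Let $\lambda=dx\,dw$ be Lebesgue measure on $\mathbb R\times G$, with counting measure on the factor $\mathbb Z$. Put
$$\gamma=EW/\nu,\qquad \Sigma=\operatorname{Cov}(W-\gamma X),\qquad Z_n=\Sigma^{-1/2}(W_n-\gamma X_n),\qquad Z=Z_1 .$$
By (1) the original step is not confined to a hyperplane, so $\Sigma$ is invertible. The moment hypothesis is
$$E|X|^{(3+\delta)/2}+E|Z|^{3+\delta}<\infty. \tag{2}$$
In Case II the last coordinate of $W-\gamma X$ is $1-X/\nu$, so (2) adds exactly Keener's extra condition $E|X|^{3+\delta}<\infty$.

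Let $\phi$ be the standard normal density on $\mathbb R^d$, and set
$$q=\sqrt{\nu/a}\;\Sigma^{-1/2}\big(w-\gamma(a+x)\big),\qquad \sigma_a=(\det\Sigma)^{1/2}(a/\nu)^{d/2},$$
$$\rho_0(x)=\frac{P(0<x\le X_T)}{\nu\mu},\qquad \rho_1(x)=\frac{E[Z_T;\,0<x\le X_T]}{\nu\mu},$$
$$H(q)=\frac{E(q\cdot Z)^3}{6}-\frac{E[|Z|^2q\cdot Z]}{2}+\frac{(d+2-|q|^2)E[Xq\cdot Z]}{2\nu}-\frac{E[X_T\,q\cdot Z_T]}{\nu\mu}.$$
Keener's approximating signed measure ($\hat Q$ in Case I, $\hat Q^*$ in Case II) has $\lambda$-density
$$k(x,w)=\sigma_a^{-1}\phi(q)\Big\{\rho_0(x)+\sqrt{\nu/a}\,\big[H(q)\rho_0(x)+q\cdot\rho_1(x)\big]\Big\}.$$
Finally, let $\omega_f(y;\epsilon)=\sup\{|f(y)-f(y')|:|y-y'|\le\epsilon\}$.

**Theorem 1** (Keener [8, Theorem 1.1]). *Assume (1) and (2) with $0<\delta<1$. In both cases there is $\eta>0$ such that, for large $a$ and all Borel $f:\mathbb R\times G\to[0,1]$,*
$$\Big|Ef(X_\tau-a,W_\tau)-\int fk\,d\lambda\Big|\le\int\omega_f(\cdot\,;e^{-\eta a})\,k\,d\lambda+e_a, \tag{3}$$
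*where $e_a=o\big(a^{-(1+\delta)/2}(\log a)^{d/2}\big)$ does not depend on $f$.*

### Previous work

The first-order limit goes back to Stam [10]. Expansions for multivariate renewal measures are due to Carlsson and Wainger [2] and Keener [7]. Woodroofe and Keener [12] and Lai and Wang [9] gave related expansions for curved boundaries. Fuh and Lai [5] proved a renewal expansion for Markov random walks and deduced one for the stopped walk. For certain product sets their renewal estimate has no logarithm; see the survey [11].

The only proof of Theorem 1 that I know is the one in [8]. It imports the renewal expansion of [7] and integrates it over the last ladder step, with a rounding argument in Case II. It then converts the coefficients by third-order and mixed Wald identities. The results of [8] on smooth statistics and confidence intervals are deduced from Theorem 1 and are not revisited here.

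### What is new

Sections 2–5 prove Theorem 1 without using any result of [7] or [8], any renewal theorem, or any Edgeworth theorem. Three observations shorten the argument.

1. **A lower bound is enough**, because both sides have total mass close to one. We may therefore discard part of the renewal measure without estimating that part.
2. **A smooth time cutoff removes the singularity.** Run the ladder walk in continuous time, with characteristic exponent $\psi$, and keep only times comparable to $a$. The transform $1/\psi$ becomes $aL(a\psi)$, where $L$ is entire and decreases rapidly in the closed right half-plane. One Taylor expansion of $L$ replaces the imported renewal theorem and covers both cases.
3. **One telescoping identity** gives all the coefficients, in place of the higher Wald identities.

The method also gives a sharper result, proved separately in Section 6.

**Theorem 2.** *Assume (1) and (2) with $0\le\delta\le1$. Then (3) holds with $e_a=o(a^{-(1+\delta)/2})$ if $\delta<1$, and with $e_a=O(1/a)$ if $\delta=1$.*

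As in [8], we use ladder variables, the last-step decomposition and the Wiener–Hopf factorization, which we reprove in a few lines. The first observation is the idea behind Scheffé's lemma. Poissonization, smooth cutoffs, truncation, tilting and smoothing at an exponentially small scale (see [1]) are standard devices.

Besides Fourier inversion, we quote three textbook facts.

* Wald's identity for the mean of a stopped sum.
* If $EX>0$ and $E|X|^p<\infty$ with $p\ge1$, then $ET^p<\infty$ [6, Chapter III].
* The Burkholder–Davis–Gundy (BDG) inequality: for a martingale with $M_0=0$ and $p\ge1$, $E\sup_n|M_n|^p\le C_pE\big(\sum_n|M_n-M_{n-1}|^2\big)^{p/2}$.

From now on $0\le\delta\le1$ and $a$ is large. Constants never depend on $a$ or $f$.

## 2. Moments, and reduction to a lower bound

All errors will be controlled by
$$N=T^{1/2}+\max_{n\le T}\big(|X_n|^{1/2}+|Z_n|\big)\ge1,\qquad \Delta=E\min\big(N^4/a,\;N^3/\sqrt a\big).$$

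We first show that $EN^{3+\delta}<\infty$. Let $p=(3+\delta)/2\le2$, so that $T\in L^p$. Let $V_n$ be either of the centered walks $X_n-n\nu$ and $\sum_{j\le n}(|Z_j-Z_{j-1}|^2-d)$. By BDG, subadditivity of $t^{p/2}$ and Wald's identity,
$$E\max_{n\le T}|V_n|^p\le C\,E\sum_{n\le T}|V_n-V_{n-1}|^p=C\mu E|V_1|^p<\infty.$$
Hence $\max_{n\le T}|X_n|$ and $\sum_{j\le T}|Z_j-Z_{j-1}|^2$ lie in $L^p$. A second use of BDG gives $\max_{n\le T}|Z_n|\in L^{2p}$, as required.

The minimum defining $\Delta$ is at most $a^{-(1+\delta)/2}N^{3+\delta}$. By dominated convergence,
$$1/a\le\Delta=O(a^{-(1+\delta)/2}),\qquad\text{with $o$ in place of $O$ if }\delta<1. \tag{4}$$

Next we compute the mass of $k$. For a Schwartz function $g$ on $\mathbb R^d$, uniformly in $x$,
$$\sigma_a^{-1}\int_G g(q)\,dw=\int_{\mathbb R^d}g(q)\,dq+O(1/a). \tag{5}$$
In Case I this is a change of variables. In Case II, after integrating out the continuous coordinates, it is the midpoint rule with mesh $\sqrt{\nu/a}$. Now $H$ is odd, $\rho_1$ is integrable, and $\int\rho_0=1$ by Wald's identity. Therefore
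$$\int k\,d\lambda=1+O(1/a). \tag{6}$$

Put $\epsilon=e^{-\eta a}$ and $f_\epsilon(y)=\inf\{f(y'):|y'-y|<\epsilon\}$. This function is upper semicontinuous, hence Borel.

**Proposition 3.** *For some $\eta>0$ and all large $a$, there is a function $\ell\ge0$ such that*
$$Ef(X_\tau-a,W_\tau)\ge\int f_\epsilon\,\ell\,d\lambda\qquad\text{for all Borel }f\ge0, \tag{7}$$
*and $\|\ell-k\|_{L^1(\lambda)}=O\big(\Delta(\log a)^{d/2}\big)$.*

*Proof of Theorem 1 from Proposition 3.* Write $\omega_f=\omega_f(\cdot\,;\epsilon)$. Since $f_\epsilon\ge f-\omega_f$ and $|f-\omega_f|\le1$,
$$Ef(X_\tau-a,W_\tau)\ge\int(f-\omega_f)\,k\,d\lambda-\|\ell-k\|_1 .$$
Apply this also to $1-f$, which has the same oscillation, and use (6). This gives (3) with
$$e_a=\|\ell-k\|_1+O(1/a), \tag{8}$$
and (4) completes the proof. ∎

Replacing $(X_n,a)$ by $(X_n/\nu,a/\nu)$ only rescales the overshoot coordinate, both in the true law and in $k\,d\lambda$. It changes $\Delta$ and distances by bounded factors, and the latter change is absorbed by decreasing $\eta$. **We therefore assume $\nu=1$.**

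## 3. The characteristic function of a ladder step

Let $\Lambda(x,w)=(x,\Sigma^{-1/2}(w-\gamma x))$, $S_n=(X_n,W_n)$ and $Y_n=\Lambda S_n=(X_n,Z_n)$. For $\theta=(s,\xi)\in\mathbb R\times\mathbb R^d$ write
$$\|\theta\|=|s|^{1/2}+|\xi|,\qquad \theta_a=(s/a,\ \xi/\sqrt a).$$
The frequency domain $D$ is $\mathbb R^{1+d}$ in Case I. In Case II it is the slab on which the last coordinate of $\Lambda^{\mathsf T}\theta$ lies in $[-\pi,\pi]$. Define
$$\psi(\theta)=\mu^{-1}\big(1-Ee^{i\theta\cdot Y_T}\big),\qquad b=E[XZ],\qquad \beta=\mu^{-1}E[X_TZ_T]-b,$$
$$A(\theta)=-is+\tfrac12|\xi|^2,\qquad B(\theta)=s\,b\cdot\xi+\tfrac i6E(\xi\cdot Z)^3+i(\beta\cdot\xi)A(\theta).$$

**Lemma 4.**

*(a) Uniformly in $\theta$,*
$$a\psi(\theta_a)=A(\theta)+a^{-1/2}B(\theta)+O\big(\Delta(1+\|\theta\|)^6\big).$$

*(b) $\psi(\theta)=A(\theta)+O(\|\theta\|^3)$ as $\theta\to0$.*

*(c) On $D$, outside any neighborhood of $0$, $\operatorname{Re}\psi$ is bounded below by a positive constant.*

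*Proof.* Write $e^{i\theta\cdot Y_T}-1$ as the sum of its increments. The event $\{T>n\}$ and $Y_n$ are jointly independent of step $n+1$, so taking expectations gives
$$\psi=(1-\varphi)\kappa,\qquad\text{where}\quad\varphi(\theta)=Ee^{i\theta\cdot Y_1},\quad \kappa(\theta)=\mu^{-1}E\sum_{n=0}^{T-1}e^{i\theta\cdot Y_n}. \tag{9}$$

(a) For real $u,v$ and $h=|u|^{1/2}+|v|$,
$$e^{i(u+v)}=1+iv+\big(iu-\tfrac12v^2\big)-\big(uv+\tfrac i6v^3\big)+O\big(\min(h^3,h^4)\big). \tag{10}$$
For $h\le1$ this is Taylor's formula, and for $h>1$ every term is $O(h^3)$. In the same way, $e^{i(u+v)}=1+iv+O(\min(h,h^2))$.

Take $u=sX_n/a$ and $v=\xi\cdot Z_n/\sqrt a$. For $n\le T$ we have $h\le\|\theta\|N/\sqrt a$. Using also $T\le N^2$, we get
$$a\big(1-\varphi(\theta_a)\big)=A(\theta)+a^{-1/2}\big(s\,b\cdot\xi+\tfrac i6E(\xi\cdot Z)^3\big)+O\big(\Delta(1+\|\theta\|)^4\big),$$
$$\kappa(\theta_a)=1+ia^{-1/2}\beta_0\cdot\xi+O\big(\Delta(1+\|\theta\|)^2\big),\qquad \beta_0=\mu^{-1}E\sum_{n<T}Z_n .$$
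Multiplying gives (a) with $\beta_0$ in place of $\beta$.

Applying (10) directly with $n=T$ gives a second expansion of $a\psi(\theta_a)$, in the powers $a^{1/2},1,a^{-1/2}$. Since $\Delta=o(a^{-1/2})$, the two expansions have the same coefficients. The terms bilinear in $(s,\xi)$ give $\mu^{-1}E[X_TZ_T]=b+\beta_0$, so $\beta_0=\beta$.

(b) Take $\|\theta\|=1$ in (a), divide by $a$, and note that $\|\theta_a\|=a^{-1/2}$.

(c) We use the classical duality argument [4, Section XII.2]. Reversing the first $n$ steps preserves $Y_n$ and turns $\{T>n\}$ into $\{X_n\le X_j\text{ for all }j<n\}$. This is the event that $n$ is a weak descending ladder epoch. Hence
$$\mu\kappa=\sum_{j\ge0}\varphi_-^{\,j},\qquad \varphi_-(\theta)=E\big[e^{i\theta\cdot Y_{T_-}};T_-<\infty\big],\quad T_-=\inf\{n\ge1:X_n\le0\}.$$
The series converges absolutely, because its sum at $\theta=0$ is $\mu<\infty$. Thus $\mu|\kappa|=|1-\varphi_-|^{-1}\ge1/2$. Since $|1-\mu\psi|\le1$, (9) yields
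$$2\mu\operatorname{Re}\psi\ge|\mu\psi|^2\ge\tfrac14|1-\varphi|^2 .$$

By (1), the characteristic function of the original step has modulus less than one at every nonzero point; otherwise it would have modulus one at all integer multiples of that point. The extra coordinate in Case II multiplies it by $e^{it}$ with $|t|\le\pi$. So on $D$ the continuous function $1-\varphi$ vanishes only at $0$, and by (1) it is bounded away from zero at infinity. ∎

## 4. The renewal measure with a smooth time cutoff

Let $F$ be the law of $S_T$ and let $R=\sum_{n\ge0}F^{*n}$. Fix a smooth function $\chi:\mathbb R\to[0,1]$, supported in $[1/2,2]$ and equal to $1$ near $1$. Define the finite measure
$$R_a=\int_0^\infty\chi(t/a)\sum_{n\ge0}e^{-t/\mu}\frac{(t/\mu)^n}{n!}\,F^{*n}\,dt. \tag{11}$$
Each Poisson weight integrates to $\mu$, so $0\le R_a\le\mu R$.

For a finite measure $M$ on $\mathbb R\times G$ put $\widehat M(\theta)=\int e^{i\theta\cdot\Lambda y}M(dy)$. The sum in (11) has transform $e^{-t\psi}$, so
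$$\widehat R_a=aL(a\psi),\qquad L(\zeta)=\int\chi(t)e^{-t\zeta}\,dt .$$
Repeated integration by parts shows that, on any fixed half-plane $\operatorname{Re}\zeta\ge-C$ and for all $j,n\ge0$,
$$|L^{(j)}(\zeta)|\le C_{j,n}(1+|\zeta|)^{-n}e^{-\operatorname{Re}\zeta/2}. \tag{12}$$

Let $U$ have a smooth density with compact support in the open unit ball of $\mathbb R^{1+m}$. In Case II append a zero coordinate to $U$. Let $K$ be the law of $\epsilon U$. Then
$$|\widehat K(\theta)-1|\le C\epsilon|\theta|,\qquad \int_D|\widehat K|\,d\theta\le C\epsilon^{-1-m}. \tag{13}$$
By Fourier inversion on $\mathbb R\times G$, the measure $R_a*K$ has a continuous $\lambda$-density $r\ge0$. With $(x,z)=\Lambda(x,w)$,
$$\sigma_a\,r(x,w)=\frac1{(2\pi)^{1+d}}\int_{\{\theta_a\in D\}}e^{-i\theta\cdot(x/a,\,z/\sqrt a)}\,\widehat K(\theta_a)\,L\big(a\psi(\theta_a)\big)\,d\theta. \tag{14}$$

**Lemma 5.** *There are Schwartz functions $g_0,g_1$ on $\mathbb R^{1+d}$, with $g_0(1,q)=\phi(q)$ and $g_1(1,q)=H(q)\phi(q)$, such that for small enough $\eta>0$, uniformly in $(x,w)$,*
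$$\sigma_a\,r(x,w)=(g_0+a^{-1/2}g_1)(x/a,\,z/\sqrt a)+O(\Delta).$$

*Proof.* **The main terms.** Let $\phi_t(q)=t^{-d/2}\phi(q/\sqrt t)$ and $g_0(t,q)=\chi(t)\phi_t(q)$. The Fourier transforms of $g_0$ and $-tg_0$, with kernel $e^{i(st+\xi\cdot q)}$, are $L(A)$ and $L'(A)$. Multiplication by $(s,\xi)$ corresponds to $(i\partial_t,i\nabla)$, where $\nabla=\nabla_q$. So $BL'(A)$ is the transform of
$$g_1=\Big[(b\cdot\nabla)\partial_t-\tfrac16E(Z\cdot\nabla)^3+(\beta\cdot\nabla)\big(\partial_t-\tfrac12\nabla\cdot\nabla\big)\Big](tg_0).$$
Near $t=1$ we have $tg_0=t\phi_t$. At $t=1$,
$$\partial_t(t\phi_t)=\tfrac12(|q|^2-d+2)\phi,\qquad \big(\partial_t-\tfrac12\nabla\cdot\nabla\big)(t\phi_t)=\phi .$$
Consequently
$$\frac{g_1(1,q)}{\phi(q)}=\tfrac12(d-|q|^2)\,b\cdot q+\tfrac16E(q\cdot Z)^3-\tfrac12E[|Z|^2q\cdot Z]-\beta\cdot q=H(q).$$

Put $\zeta=a\psi(\theta_a)$. By (14), it remains to prove
$$\int_{\mathbb R^{1+d}}\Big|1_D(\theta_a)\widehat K(\theta_a)L(\zeta)-L(A)-a^{-1/2}BL'(A)\Big|\,d\theta=O(\Delta). \tag{15}$$

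**Low frequencies: $\|\theta\|\le c\sqrt a$.** We have $|A|\ge\|\theta\|^2/6$. By Lemma 4(b), we can fix $c>0$ so small that in this region $\theta_a\in D$ and
$$|\zeta-A|\le C\|\theta\|^3/\sqrt a\le|A|/2 .$$
On the segment from $A$ to $\zeta$, the real part is nonnegative and the modulus is at least $\|\theta\|^2/12$. By (12), $L$, $L'$ and $L''$ decay there faster than any power of $\|\theta\|$. Taylor's formula, Lemma 4(a) and $1/a\le\Delta$ now give, for every $n$,
$$L(\zeta)=L(A)+a^{-1/2}BL'(A)+O\big(\Delta(1+\|\theta\|)^{-n}\big).$$
Also $\widehat K(\theta_a)=1+O(\epsilon)$. So this region contributes $O(\Delta)$ to (15).

**High frequencies: $\|\theta\|>c\sqrt a$.** The Schwartz functions $L(A)$ and $BL'(A)$ contribute $O(1/a)$. For $\theta_a\in D$, Lemma 4(c) gives $\operatorname{Re}\zeta\ge c_1a$, with $c_1>0$ independent of $\eta$. By (12) and (13), the remaining term contributes at most
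$$Ca^{1+d/2}\,e^{-c_1a/2}\,e^{(1+m)\eta a}.$$
This is exponentially small if $\eta<c_1/(2m+2)$. ∎

## 5. Proof of Proposition 3

The time $\tau$ is an ascending ladder epoch, and the ladder steps are independent with law $F$. Summing over the position $y=(x,w)$ from which the last ladder step is taken gives
$$Ef(X_\tau-a,W_\tau)=\int E\big[f(x+X_T-a,\,w+W_T);\ 0<x+X_T-a\le X_T\big]\,R(dy).$$
Call the integrand $J(y)$. Define $J_\epsilon(y)$ in the same way, with $f_\epsilon$ in place of $f$ and with the condition $\epsilon<x+X_T-a\le X_T-\epsilon$. Then $J(y)\ge J_\epsilon(y+u)$ whenever $|u|<\epsilon$. Hence
$$Ef(X_\tau-a,W_\tau)\ge\mu^{-1}\int J\,dR_a\ge\mu^{-1}\int J_\epsilon\,r\,d\lambda=\int f_\epsilon\,\ell_0\,d\lambda,$$
where, by translation invariance of $\lambda$,
$$\ell_0(x,w)=\mu^{-1}E\big[r(a+x-X_T,\,w-W_T);\ \epsilon<x\le X_T-\epsilon\big]\ge0. \tag{16}$$

The target density has the same form:
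$$k(x,w)=(\mu\sigma_a)^{-1}E[\Psi;\ 0<x\le X_T],\qquad \Psi=\phi(q)\Big\{1+\frac{H(q)+q\cdot Z_T}{\sqrt a}\Big\}.$$
For $0<x\le X_T$, Lemma 5 gives
$$\begin{aligned}\sigma_a\,r(a+x-X_T,\,w-W_T)&=(g_0+a^{-1/2}g_1)\Big(1-\frac{X_T-x}{a},\ q-\frac{Z_T}{\sqrt a}\Big)+O(\Delta)\\&=\Psi+O\big(\Delta+\min(N^2/a,\,N/\sqrt a)\big).\end{aligned} \tag{17}$$
For $N\le\sqrt a$, the second line is Taylor's formula at $(1,q)$, using $X_T\le N^2$, $|Z_T|\le N$ and $\nabla\phi=-q\phi$. For $N>\sqrt a$, it holds because $g_0$, $g_1$ and $\Psi$ are all $O(N/\sqrt a)$.

Integrate this error over $0<x\le X_T$. The values of $x$ omitted in (16) have total length at most $2\epsilon$, and $|\Psi|\le CN$. We obtain
$$\int\sup_w\sigma_a|\ell_0-k|\,dx\le C\,E\Big[N^2\big(\Delta+\min(N^2/a,N/\sqrt a)\big)+\epsilon N\Big]=O(\Delta). \tag{18}$$

Put $\ell=\ell_0\,1\{|q|\le2\sqrt{\log a}\}$, which still satisfies (7). For each $x$, the set of $w\in G$ with $|q|\le2\sqrt{\log a}$ has measure $O(\sigma_a(\log a)^{d/2})$. By (18), this region contributes $O(\Delta(\log a)^{d/2})$ to $\|\ell-k\|_1$. Outside it, $\ell=0$ and
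$$\sigma_a|k|\le Ce^{-|q|^2/3}(\rho_0+|\rho_1|)\le Ca^{-1}e^{-|q|^2/12}(\rho_0+|\rho_1|),$$
which contributes $O(1/a)$ by (5). This proves Proposition 3, and with it Theorem 1. ∎

## 6. Removing the logarithm: proof of Theorem 2

The logarithm arose only because the error in Lemma 5 does not decay in $z$. Since we need only a lower bound, we may also discard the large ladder steps. An exponential tilt then supplies the decay.

Let $\Omega=\{N\le\sqrt a\}$. Define $\tilde R_a$ by (11) with $F$ replaced by the subprobability measure $P(S_T\in\cdot\,,\Omega)$. Then $0\le\tilde R_a\le\mu R$. We claim that the continuous density $\tilde r$ of $\tilde R_a*K$ satisfies, for small $\eta$,
$$\sigma_a\,\tilde r(x,w)=(g_0+a^{-1/2}g_1)(x/a,\,z/\sqrt a)+O\big(\Delta e^{-|z|/\sqrt a}\big). \tag{19}$$

Fix a unit vector $\alpha\in\mathbb R^d$; all bounds below are uniform in $\alpha$. Put $\tilde\theta=(s,\xi-i\alpha)$. The measure $e^{\alpha\cdot z/\sqrt a}(\tilde R_a*K)$ is finite, and its transform at $\theta_a$ is $a\widehat K(\tilde\theta_a)L(\tilde\zeta)$, where
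$$\tilde\zeta=a\mu^{-1}\big(1-E[e^{i\tilde\theta_a\cdot Y_T};\Omega]\big).$$
The transforms of $e^{\alpha\cdot q}g_0$ and $e^{\alpha\cdot q}g_1$ are $L(A)$ and $BL'(A)$ evaluated at $\tilde\theta$.

**Two estimates.** With $\zeta=a\psi(\theta_a)$ as before, we have
$$\tilde\zeta=A(\tilde\theta)+a^{-1/2}B(\tilde\theta)+O\big(\Delta(1+\|\theta\|)^4\big), \tag{20}$$
$$|\tilde\zeta-\zeta|\le C\big(1+\sqrt{\operatorname{Re}\zeta}\,\big). \tag{21}$$

To prove (20), note that (10) remains valid for complex $v$ with $|\operatorname{Im}v|\le1$, so it applies on $\Omega$. On $\Omega^c$, $a$ times the polynomial in (10) is $O((1+\|\theta\|)^3N^3/\sqrt a)$. We may therefore take the expectation of that polynomial over the whole space, within the stated error. Its coefficients were identified in the proof of Lemma 4(a), and these polynomial identities extend to complex $\xi$.

To prove (21), use
$$1_\Omega\,e^{\alpha\cdot Z_T/\sqrt a}=1+\alpha\cdot Z_T/\sqrt a+O(N^2/a)$$
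and Wald's identity $EZ_T=0$ to get
$$\mu(\zeta-\tilde\zeta)=\sqrt a\,E\big[(e^{i\theta_a\cdot Y_T}-1)\,\alpha\cdot Z_T\big]+O(1).$$
Now apply the Cauchy–Schwarz inequality, with $aE|e^{i\theta_a\cdot Y_T}-1|^2=2\mu\operatorname{Re}\zeta$.

**Proof of (19).** We bound the tilted version of the integral (15) on the same two regions. By (21), $\operatorname{Re}\tilde\zeta\ge\frac12\operatorname{Re}\zeta-C$.

At low frequencies $|\zeta|\le C\|\theta\|^2$, so both $\tilde\zeta-\zeta$ and $A(\tilde\theta)-A(\theta)$ are $O(1+\|\theta\|)$. Also $\operatorname{Re}A(\tilde\theta)\ge-\frac12$. On the segment from $A(\tilde\theta)$ to $\tilde\zeta$, the real part is therefore at least $-C$ and the modulus is at least $\|\theta\|^2/12-C(1+\|\theta\|)$. Taylor's formula, (12), (20) and $\widehat K(\tilde\theta_a)=1+O(\epsilon)$ give a contribution $O(\Delta)$.

At high frequencies, $|L(\tilde\zeta)|\le Ce^{-c_1a/4}$ for $\theta_a\in D$. The integral bound in (13) holds for the tilted kernel too, because the tilt multiplies the density of $U$ by a function whose derivatives of each order are uniformly bounded on the unit ball. The main terms still decrease rapidly. So the contribution is $O(1/a)$ if $\eta<c_1/(4m+4)$.

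By Fourier inversion, $e^{\alpha\cdot z/\sqrt a}$ times the remainder in (19) is $O(\Delta)$ at every point. Choosing $\alpha$ with $\alpha\cdot z=|z|$ proves (19).

**Conclusion.** Define $\ell$ by the right side of (16), with $\tilde r$ in place of $r$ and with the expectation restricted to $\Omega$. The argument of Section 5 gives (7).

On $\Omega$ we have $|Z_T|/\sqrt a\le1$, and $g_0$, $g_1$ and their derivatives are $O(e^{-|q|})$. By (19), the estimate (17) therefore holds for $\tilde r$ with its error multiplied by $e^{-|q|}$. Moreover $|\Psi|\le C(1+N/\sqrt a)e^{-|q|}$, which handles both $\Omega^c$ and the omitted values of $x$. Thus (18) becomes
$$\int\sup_w\,e^{|q|}\sigma_a|\ell-k|\,dx=O(\Delta).$$
By (5), applied to a Schwartz majorant of $e^{-|q|}$, we have $\int_Ge^{-|q|}\,dw=O(\sigma_a)$ uniformly in $x$. Hence $\|\ell-k\|_1=O(\Delta)$, and Theorem 2 follows from (8) and (4). ∎
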